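# Decode or quantize: approximating the capacity of Gaussian diamond networks uniformly in the number of relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian diamond networks with $N$ relays and arbitrary gains. When the second hop is a Gaussian multiple-access channel, we determine capacity within a factor $e+2$, improving on $O(\log^4N)$. When the second hop consists of digital links, we determine capacity within 3 bits and within a factor $e+3$, improving on an additive gap of $\frac12\log(eN)$. In both models we show that the worst-case gap between capacity and the cut-set bound is $\frac12\log N+O(1)$, so the known logarithmic gaps are optimal up to an additive constant. The proofs start from the decode-or-quantize rule of Ksairi, Ciblat, Bianchi and Hachem and turn it into a converse for arbitrary relay operations.

## 1. Model

Rates are in nats per real symbol. A source sends a codeword $X\in\mathbb R^n$ with $\mathbb E|X|^2\le n$. Relay $i\in\{1,\dots,N\}$ receives
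$$Y_i=\sqrt{a_i}\,X+Z_i .$$
There are two standard models for the second hop.

* **Wireless** [2]. Relay $i$ sends a function $X_i$ of $Y_i$ with $\mathbb E|X_i|^2\le n$. The destination receives $Y=\sum_i g_iX_i+Z$.
* **Primitive** [7], also called the single-user uplink cloud radio access network. Relay $i$ delivers a function $V_i$ of $Y_i$ that takes at most $e^{nC_i}$ values.

The noises are independent standard Gaussian vectors. The parameters $a_i,g_i,C_i$ are positive and known to all nodes. Relays know the codebook and may use arbitrary functions of their whole received block.

The capacity $C$ is at most the cut-set bound $\bar C$. Writing $\Omega$ for the set of relays on the destination side of a cut,
$$\bar C=\sup\min_\Omega\Big[\tfrac12\ln\Big(1+\sum_{i\in\Omega}a_i\Big)+I(X_{\Omega^c};Y\mid X_\Omega)\Big]\qquad\text{(wireless)},$$
$$\bar C=\min_\Omega\Big[\tfrac12\ln\Big(1+\sum_{i\in\Omega}a_i\Big)+\sum_{i\notin\Omega}C_i\Big]\qquad\text{(primitive)}.$$
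The supremum is over joint laws of scalar relay inputs with $\mathbb EX_i^2\le1$.

## 2. Previous work and new results

**Wireless model.** Avestimehr, Diggavi and Tse [3] approximated capacity within $O(N)$ bits and within a factor $O(N^2)$. Niesen and Diggavi [4] set the goal of guarantees that are uniform in $N$. They reached it for identical relays, with a gap of 1.8 bits and a factor 14. For arbitrary gains they obtained a factor $O(\log^4N)$.

Chern and Özgür [5], and independently Sengupta, Wang and Fragouli, reduced the additive gap to $O(\log N)$. Li and Kim [6] sharpened this to $\bar C-C\le\frac12\ln N$.

**Primitive model.** Sanderovich, Shamai, Steinberg and Kramer [7] found the best rate with Gaussian codebooks and relays that cannot decode. They also showed that other signalling can beat it. For unrestricted codes, Ganguly, Hong and Kim [8] proved $\bar C-C\le\frac12\ln(eN)$.

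**Beyond the cut-set bound.** Strict improvements are known for the two-relay primitive network [10, 11]. A gap linear in the number of nodes is known for networks of unrestricted topology [9], but those examples are not diamond networks. To my knowledge, it was not known whether $\bar C-C$ is bounded over wireless diamond networks.

The following three theorems are new. In each model, $R$ is the rate of the better of two classical schemes, defined in Section 3.

**Theorem 1.** In every wireless diamond network, the better of decoding and bursty amplification achieves a rate $R$ with
$$\bar C\le(e+2)R<4.72\,R\qquad\text{and}\qquad \bar C\le 2R+\tfrac12\ln2 .$$

**Theorem 2.** In every primitive diamond network, the better of decoding and bursty quantization achieves a rate $R$ with
$$C\le(e+3)R\qquad\text{and}\qquad C\le Q_1+\tfrac12\ln60 .$$
Here $Q_1\le R$ is the Gaussian quantization rate of [7], and $\frac12\ln60$ nats is less than 3 bits.

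**Theorem 3.** For every $N$, the supremum of $\bar C-C$ over networks with $N$ relays satisfies
$$\tfrac12\ln\tfrac N{80}\le\sup(\bar C-C)\le\tfrac12\ln N\qquad\text{(wireless)},$$
$$\tfrac12\ln\tfrac N{22}\le\sup(\bar C-C)\le\tfrac12\ln(eN)\qquad\text{(primitive)}.$$
The upper bounds are those of [6] and [8]. The lower bounds are new.

Theorem 1 settles the uniform multiplicative approximation problem, and improves the factor 14 even for identical relays. Theorem 3 shows that the cut-set bound admits no uniform additive counterpart. Theorem 2 nevertheless gives one for the primitive model, through a stronger converse. It also shows that codebook knowledge and non-Gaussian signalling together gain less than 3 bits, however many relays there are.

## 3. The schemes and the decoding threshold

**Decoding.** Let $K(\mathcal D)$ be $\frac12\ln(1+(\sum_{i\in\mathcal D}g_i)^2)$ in the wireless model and $\sum_{i\in\mathcal D}C_i$ in the primitive model. The relays in a set $\mathcal D$ can decode the message and then beamform it, or send disjoint parts of it. This achieves
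$$R_{\rm dec}=\max_{\mathcal D\ne\emptyset}\min\Big\{\tfrac12\ln\big(1+\min_{i\in\mathcal D}a_i\big),\,K(\mathcal D)\Big\}.$$

In the next two schemes, the source is active for a fraction $\delta\in(0,1]$ of the time, with power $1/\delta$.

**Amplification (wireless; see [4]).** While the source is active, relay $i$ sends $(y_i/g_i)Y_i$. Its power constraint holds if $0\le y_i\le g_i/\sqrt{\delta+a_i}$. Maximizing over such $y$ gives the rate
$$A_\delta=\max_y\frac\delta2\ln\left(1+\frac{(\sum_iy_i\sqrt{a_i})^2}{\delta\,(1+\sum_iy_i^2)}\right).$$

**Quantization (primitive).** For independent test channels $Y_i\to\hat Y_i$, compress-and-forward achieves
$$\min_\Omega\Big[I(X;\hat Y_\Omega)+\sum_{i\notin\Omega}\big(C_i-I(Y_i;\hat Y_i|X)\big)\Big];$$
see [7] and [8, Proposition 1]. Put $q(r)=1-e^{-2r}$. Take a Gaussian input and Gaussian quantization noises of variances $1/(e^{2r_i/\delta}-1)$, with $\hat Y_i$ constant if $r_i=0$. This gives the rate
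$$Q_\delta=\sup_{r\in[0,\infty)^N}\min_\Omega f_\delta(r,\Omega),$$
$$f_\delta(r,\Omega)=\frac\delta2\ln\Big(1+\frac1\delta\sum_{i\in\Omega}a_i\,q(r_i/\delta)\Big)+\sum_{i\notin\Omega}(C_i-r_i).$$

Set $R=\max\{R_{\rm dec},\sup_\delta A_\delta\}$ in the wireless model and $R=\max\{R_{\rm dec},\sup_\delta Q_\delta\}$ in the primitive model. Then $0<R\le C$.

**The idea taken from [1].** That paper studies outage for a single fading relay. It observes that a relay which cannot decode has received power bounded in terms of the rate alone. One quantizer therefore serves every channel state in which decoding fails.

We apply this observation across relays instead of across fading states. Define
$$s=e^{2R}-1,\qquad\mathcal D=\{i:a_i>s\},\qquad\mathcal W=\{i:a_i\le s\}.$$
The relays in $\mathcal D$ can decode at a rate strictly above $R\ge R_{\rm dec}$. Their second hop must therefore be the bottleneck:
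$$K(\mathcal D)\le R.\tag{1}$$
The relays in $\mathcal W$ share the bound $a_i\le s$. This lets us treat all of them with one power normalization in Section 4, and with one auxiliary receiver in Section 6.2. The additive results use the same split at many thresholds at once.

## 4. Proof of Theorem 1

By (1), $(\sum_{\mathcal D}g_i)^2\le s$. If $\mathcal W$ is empty, the cut $\Omega=\emptyset$ gives $\bar C\le R$. Assume then that $\mathcal W\neq\emptyset$, and fix $\delta\in(0,1]$. By continuity there is $\lambda>0$ with
$$\sum_{i\in\mathcal W}g_i\big(\lambda\sqrt{a_i}-g_i\big)^+=\delta+s .$$
For $i\in\mathcal W$ put $p_i=\min\{1,g_i/(\lambda\sqrt{a_i})\}$, and let $\alpha=\sum_{\mathcal W}p_ia_i$. Comparing term by term,
$$\sum_{\mathcal W}g_i^2\Big(\frac1{p_i}-1\Big)=\lambda^2\sum_{\mathcal W}p_i(1-p_i)a_i=\delta+s.\tag{2}$$
The numbers $p_i$ will define both an amplification scheme and a random cut.

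**The scheme.** Let $y_i=\lambda p_i\sqrt{a_i}/\sqrt{\delta+s}$ on $\mathcal W$ and $y_i=0$ on $\mathcal D$. This is feasible because $\lambda p_i\sqrt{a_i}\le g_i$ and $a_i\le s$. By (2),
$$\sum_iy_i\sqrt{a_i}=\frac{\lambda\alpha}{\sqrt{\delta+s}},\qquad1+\sum_iy_i^2=\frac{\lambda^2\alpha}{\delta+s}.$$
Hence $R\ge\frac\delta2\ln(1+\alpha/\delta)$, that is,
$$\alpha\le\delta\,(e^{2R/\delta}-1).\tag{3}$$

**The cut.** Fix any joint law of the relay inputs. Put each $i\in\mathcal W$ in $\Omega$ independently with probability $p_i$, and let $\xi_i$ be the indicator of this event. No relay of $\mathcal D$ is put in $\Omega$.

As observed in [4], correlated inputs make $Y$ predictable from $X_\Omega$. We predict it by the Horvitz–Thompson estimator $\sum_{i\in\Omega}g_iX_i/p_i$. The error is $\Delta_\Omega+Z$, where
$$\Delta_\Omega=\sum_{\mathcal D}g_iX_i+\sum_{\mathcal W}\Big(1-\frac{\xi_i}{p_i}\Big)g_iX_i .$$
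For each fixed $\Omega$, the Gaussian entropy bound gives $I(X_{\Omega^c};Y|X_\Omega)\le\frac12\ln(1+\mathbb E\Delta_\Omega^2)$.

The factors $1-\xi_i/p_i$ are independent, with mean zero and variance $1/p_i-1$. Averaging over $\Omega$ therefore removes all cross terms that contain them. By (2), the average of $\mathbb E\Delta_\Omega^2$ is at most $s+(\delta+s)$. The average of $\sum_\Omega a_i$ is $\alpha$.

The minimum cut is at most the average cut, so Jensen's inequality gives
$$\bar C\le\tfrac12\ln(1+\alpha)+\tfrac12\ln(1+\delta+2s).\tag{4}$$

With $\delta=1$, (3) and (4) give $\bar C\le2R+\frac12\ln2$. If $R\ge\frac12$, this is at most $(2+\ln2)R<(e+2)R$.

If $R<\frac12$, take $\delta=2R$. Then $\alpha\le2(e-1)R$ and $1+\delta+2s\le(1+\delta)(1+s)^2\le e^{6R}$. So (4) gives $\bar C\le(e-1)R+3R$. ∎

## 5. Every relay decodes or quantizes

We use two published inequalities. Let $\gamma$ be the standard Gaussian law on $\mathbb R^n$.

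* **Talagrand's inequality** [12]. For every law $\nu$, we have $W_2^2(\nu,\gamma)\le2D(\nu\|\gamma)$, where $W_2$ is the quadratic Wasserstein distance.
* **Conditional entropy power inequality** [13]. If $G\sim\mathcal N(0,\sigma^2I)$ is independent of $(T,V)$, then $e^{2h(T+G|V)/n}\ge e^{2h(T|V)/n}+2\pi e\sigma^2$.

Fix a finitely supported $X$ with $\mathbb E|X|^2\le n$. Introduce an auxiliary receiver $T_t=X+W/\sqrt t$, where $W\sim\gamma$ is independent of everything else. Define
$$\varphi(t)=\frac{e^{2h(T_t)/n}}{2\pi e},\qquad d(t)=\varphi(t)-\varphi(2t).$$
The function $\varphi$ is positive and nonincreasing, and $\varphi(t)\le1+1/t$. Thus $d\ge0$, and
$$\sum_jd(t_j)\le1+\frac1{t_1}\qquad\text{whenever }t_{j+1}\ge2t_j\text{ for all }j.\tag{5}$$

In this section, each $V_i$ is produced from $Y_i$ by an arbitrary Markov kernel, independently for different $i$. Let
$$r_i=\tfrac1nI(Y_i;V_i\mid X)\in[0,\infty]$$
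be the rate at which relay $i$ forwards its own noise, as in [7] and in Oohama's work on the CEO problem.

The first lemma says that a relay can tell a slightly better receiver something new only by forwarding noise. It is related to the relay converses of [14, 15] and to the auxiliary receivers of Gohari and Nair.

**Lemma 4.** For $t>a_i$,
$$\frac1nI(X;V_i\mid T_t)\le a_i\min\Big\{\frac{r_i}{t-a_i},\ \frac1{2(1+t)}\Big\}.$$

*Proof.* Write $a,V,T$ for $a_i,V_i,T_t$. The estimate $tT/(1+t)$ of $X$ has mean squared error at most $n/(1+t)$. Hence
$$I(X;V|T)\le h(Y_i|T)-h(Z_i)\le\frac n2\ln\Big(1+\frac a{1+t}\Big),$$
which gives the second bound.

For the first bound, put $\theta=a/t<1$. Let $\mu_u$ be the output law of the relay's kernel when its input has law $\mathcal N(\sqrt a\,u,(1-\theta)I)$. Since $V$ and $T$ are independent given $X$, the variational bound on mutual information gives
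$$I(X;V|T)\le\mathbb E\,D(P_{V|X}\,\|\,\mu_T).\tag{6}$$

Condition on $X=x$. Realize the relay's noise as $Z_i=\sqrt\theta\,W'+\sqrt{1-\theta}\,Z'$, with $W',Z'$ independent standard Gaussian vectors. Then $\mu_{x+w/\sqrt t}=P_{V|W'=w}$. The contribution of $x$ to the right side of (6) is therefore
$$\int D(P_V\|P_{V|W'=w})\,\gamma(dw)=D(\gamma\otimes P_V\|P_{W'V})=\int D(\gamma\|P_{W'|V=v})\,P_V(dv).$$

Let $\nu_v$ be the law of $Z_i$ given $V=v$. Given $Z_i=z$, the vector $W'$ is independent of $V$ and has law $\mathcal N(\sqrt\theta z,(1-\theta)I)$. So $\gamma$ and $P_{W'|V=v}$ are mixtures of these Gaussian laws, with mixing measures $\gamma$ and $\nu_v$ respectively.

The divergence between the components at $z$ and $z'$ is $\theta|z-z'|^2/(2(1-\theta))$. Apply joint convexity of divergence along an optimal coupling of $\gamma$ and $\nu_v$, and then Talagrand's inequality:
$$D(\gamma\|P_{W'|V=v})\le\frac\theta{2(1-\theta)}W_2^2(\gamma,\nu_v)\le\frac\theta{1-\theta}D(\nu_v\|\gamma).$$
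The average of $D(\nu_v\|\gamma)$ over $v$ and $x$ is $I(Z_i;V|X)=nr_i$. Finally, $\theta/(1-\theta)=a/(t-a)$. ∎

The $V_i$ are independent given $(X,T_t)$, and $T_t-X-V_\Omega$ is a Markov chain. Therefore
$$I(X;V_\Omega)=I(T_t;V_\Omega)+I(X;V_\Omega|T_t),\tag{7}$$
$$I(T_t;V_\Omega)\le\frac n2\ln(1+t),\qquad I(X;V_\Omega|T_t)\le\sum_{i\in\Omega}I(X;V_i|T_t).\tag{8}$$

**Lemma 5 (decode or quantize).** If $t\ge1$ and $t\ge2a_i$ for all $i\in\Omega$, then
$$e^{2I(X;V_\Omega)/n}\le2t\,d(t)+18\sum_{i\in\Omega}a_i\,q(r_i).$$

The first term accounts for decoding. By (5), all scales share one bounded budget for it. The second term is, up to a constant, the signal-to-noise ratio that Gaussian quantizers deliver when they forward the same amounts of noise. For one relay, an inequality of this type also follows from Courtade's strong entropy power inequality [16], which suggested this formulation.

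*Proof.* Put $J=I(X;V_\Omega)/n$ and $\eta=\sum_\Omega a_i\min\{4r_i,1\}$. For $u\ge t$ we have $u-a_i\ge u/2$, so Lemma 4 and (8) give
$$\tfrac1nI(X;V_\Omega|T_u)\le\frac\eta{2u}.\tag{9}$$

If $\eta>t$, take $u=\eta$. Then (7)–(9) give $e^{2J}\le e(1+\eta)\le2e\eta\le7\eta$.

Suppose instead that $\eta\le t$. By (7) and (9),
$$h(T_t|V_\Omega)\le h(T_t)-nJ+\frac{n\eta}{2t},\qquad h(T_{2t}|V_\Omega)\ge h(T_{2t})-nJ.$$
Jointly with $V_\Omega$, the vector $T_t$ is distributed as $T_{2t}$ plus independent Gaussian noise of variance $1/(2t)$. The conditional entropy power inequality yields
$$\varphi(t)\,e^{-2J+\eta/t}\ge\varphi(2t)\,e^{-2J}+\frac1{2t}.$$
Since $\varphi(t)\le2$ and $e^z-1\le(e-1)z$ on $[0,1]$,
$$e^{2J}\le2t\,d(t)+2t\,\varphi(t)(e^{\eta/t}-1)\le2t\,d(t)+4(e-1)\eta .$$

In both cases $e^{2J}\le2t\,d(t)+7\eta$. Since $q$ is concave and increasing, $q(r)\ge(1-e^{-1/2})\min\{4r,1\}$. The claim follows from $18(1-e^{-1/2})>7$. ∎

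## 6. Proof of Theorem 2

Fix a code for the primitive network and write $V=(V_1,\dots,V_N)$. By Fano's inequality it suffices to bound $I(X;V)/n$.

Here $nr_i=H(V_i|X)$, so $0\le I(X;V_i)\le n(C_i-r_i)$. Since the $V_i$ are independent given $X$, every $\Omega$ satisfies
$$\tfrac1nI(X;V)\le\tfrac1nI(X;V_\Omega)+\sum_{i\notin\Omega}(C_i-r_i).\tag{10}$$

### 6.1 The additive bound

We first reduce to a chain of cuts. We then replace the decoding term of Lemma 5 by a small amount of extra quantization.

**Reduction to a chain.** The function $f_1(r,\Omega)$ is continuous and concave in $r$. The probability distributions $\pi$ on cuts form a compact convex set. Sion's minimax theorem therefore gives
$$Q_1=\min_\pi\sup_r\mathbb E_\pi f_1(r,\Omega).\tag{11}$$
The minimizers form a compact set. Choose one that maximizes $\mathbb E_\pi|\Omega|^2$.

Suppose its support contained two incomparable sets. Move a small equal mass from them to their union and their intersection. Since $f_1(r,\cdot)$ is submodular, this does not increase $\mathbb E_\pi f_1(r,\Omega)$ for any $r$. It strictly increases $\mathbb E_\pi|\Omega|^2$, a contradiction.

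So the support is a chain. Relabel the relays so that each set in the support is an initial segment $\{1,\dots,k\}$, possibly empty.

**Replacing decoding by quantization.** Let $t_i$ be the least element of $\{1,2,4,\dots\}$ with $t_i\ge2a_i$. Call $i$ a *leader* if $t_i\ge2$ and no $j<i$ has $t_j=t_i$. A leader satisfies $t_i<4a_i$. By (5), the sum of $d(t_i)$ over leaders is at most $3/2$.

Define $r_i'$ by $q(r_i')=d(t_i)/3$ for leaders, and $r_i'=0$ otherwise. Write $q_i=q(r_i)$ and $q_i'=q(r_i')$. Then $\sum_iq_i'\le\frac12$, so $\prod_i(1-q_i')\ge\frac12$. Equivalently,
$$\sum_ir_i'\le\tfrac12\ln2.\tag{12}$$

Let $\Omega$ be an initial segment, and apply Lemma 5 with $t=\max_{i\in\Omega}t_i$ (or $t=1$ if $\Omega$ is empty). If $t=1$, then $2t\,d(t)\le4$. Otherwise $\Omega$ contains the leader $j$ with $t_j=t$, and $2t\,d(t)\le24a_jq_j'$. In either case,
$$e^{2I(X;V_\Omega)/n}\le4+\sum_{i\in\Omega}a_i(18q_i+24q_i').$$
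Since $q(r_i+r_i')=q_i+q_i'-q_iq_i'$ and $q_i'\le\frac12$,
$$30\,q(r_i+r_i')-18q_i-24q_i'=12q_i(1-2q_i')+6q_i'(1-q_i)\ge0 .$$
Consequently,
$$e^{2I(X;V_\Omega)/n}\le30\Big(1+\sum_{i\in\Omega}a_i\,q(r_i+r_i')\Big).$$
Together with (10) and (12), this gives
$$\tfrac1nI(X;V)\le f_1(r+r',\Omega)+\tfrac12\ln60 .$$
The vector $r+r'$ does not depend on $\Omega$. Averaging over $\pi$ and using (11) gives $C\le Q_1+\frac12\ln60$.

### 6.2 The multiplicative bound

If $R\ge\frac12$, the additive bound gives $C\le(1+\ln60)R<(e+3)R$.

Suppose $R<\frac12$, and put $\delta=2R$. Take the code's own vector $r$. Since $Q_\delta\le R$, some cut $\Omega$ satisfies $x+y\le R$, where
$$x=\frac\delta2\ln\Big(1+\frac B\delta\Big),\qquad B=\sum_{i\in\Omega}a_i\,q(r_i/\delta),\qquad y=\sum_{i\notin\Omega}(C_i-r_i)\ge0 .$$
As $2x/\delta\le1$, we have $B=\delta(e^{2x/\delta}-1)\le2(e-1)x$.

Place the auxiliary receiver just above the decoding threshold, at $t=s+\delta$. For every $i\in\mathcal W$ we have $t-a_i\ge\delta$, so Lemma 4 gives
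$$\tfrac1nI(X;V_i|T_t)\le\frac{a_i}2\min\Big\{\frac{2r_i}\delta,1\Big\}\le\frac{a_i\,q(r_i/\delta)}{2(1-1/e)} .$$
The sum over $\Omega\cap\mathcal W$ is at most $B/(2(1-1/e))\le ex$. Also, $\frac12\ln(1+t)=\frac12\ln(e^{2R}+2R)\le2R$. By (7) and (8),
$$\tfrac1nI(X;V_{\Omega\cap\mathcal W})\le2R+ex .$$

Now apply (10) to $\Omega\cap\mathcal W$. Each remaining relay lies in $\mathcal D$ or outside $\Omega$. By (1), these relays contribute at most $R+y$. Hence
$$\tfrac1nI(X;V)\le3R+ex+y\le(e+3)R.\qquad∎$$

**Remark.** The cut-set bound cannot give a constant factor in this model. If all $a_i=C_i=1/N$, then $\bar C=\frac12\ln2$. But Lemma 4 with $t=1/N+1/\sqrt N$, together with (7) and (8), gives $C\le2/\sqrt N$.

## 7. Proof of Theorem 3

We build a network in which $N$ nested cuts are almost tight at once. Each cut needs a share of a bounded budget, either for decoding or for forwarding noise.

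### 7.1 The wireless model

Fix $N$, take $L\ge2$, and set
$$a_k=L^k,\qquad g_k^2=L^{N+1-k}\qquad(1\le k\le N),$$
with the convention $g_{N+1}=1$. Below, $o(1)$ denotes a quantity that tends to zero as $L\to\infty$, uniformly over $k$, block lengths and codes.

Evaluate the cut-set bound with independent Gaussian inputs. A cut whose largest element is $k$ (with $k=0$ for the empty cut) has value at least $\frac12\ln L^k+\frac12\ln L^{N-k}$. Therefore
$$\bar C\ge\tfrac N2\ln L.\tag{13}$$

Fix a code. Take fresh independent standard Gaussian vectors $Z_k'$ and define
$$U_k=g_kX_k,\qquad S_k=\sum_{i=k+1}^NU_i,\qquad V_k=U_k+g_{k+1}Z_k',\qquad M_k=(Y_1,\dots,Y_{k-1},V_k).$$
Put $r_k=I(Y_k;V_k|X)/n$, $q_k=q(r_k)$ and $d_k=d(2a_k)$.

For a sum $U$ of some of the $U_i$, define
$$F_U(\sigma)=\tfrac1nI(U;U+\sigma Z\mid X)=\tfrac1n\big[h(U+\sigma Z|X)-h(\sigma Z)\big].$$
This is nonnegative and nonincreasing in $\sigma$. Note that $r_k=F_{U_k}(g_{k+1})$.

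**Step 1: the first $k$ relays.** Apply Lemma 5 to the components of $M_k$, with $t=2a_k$. For the components $Y_i$ with $i<k$, use $q\le1$. Since $\sum_{i<k}a_i\le L^k/(L-1)$,
$$e^{2I(X;M_k)/n}\le L^k\big(4d_k+18q_k+o(1)\big).\tag{14}$$

**Step 2: the remaining relays.** The vector $\sum_{i<k}U_i+V_k$ is a function of $M_k$. Subtracting it from $Y$ leaves $S_k+Z-g_{k+1}Z_k'$. The power per coordinate of this remainder is at most
$$\Big(\sum_{i=k+1}^Ng_i\Big)^2+1+g_{k+1}^2=(2+o(1))L^{N-k},$$
which holds also for $k=N$. This bounds $h(Y|M_k)$ from above.

Conditioning further on $Y_k$, and using the independence of the relays given $X$, gives $h(Y|M_k,X)\ge h(S_k+Z|X)$. Hence
$$e^{2I(X;Y|M_k)/n}\le(2+o(1))\,L^{N-k}\,e^{-2F_{S_k}(1)}.\tag{15}$$

**Step 3: forwarded noise accumulates.** Let $\sigma<\tau$, and let $G\sim\mathcal N(0,(\tau^2-\sigma^2)I)$ be independent of everything else. Then
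$$F_U(\sigma)-F_U(\tau)=\ln\frac\tau\sigma-\frac1nI(G;U+\sigma Z+G\mid X).$$
By data processing, adding to $U$ a vector that is independent of it given $X$ cannot increase the last mutual information. (This is the submodularity of the entropy of sums, as in Madiman's work.)

For $i>k$, the vectors $U_i$ and $S_k-U_i$ are independent given $X$. Therefore
$$F_{S_k}(g_{i+1})-F_{S_k}(g_{i-1})\ge F_{U_i}(g_{i+1})-F_{U_i}(g_{i-1})\ge r_i-\tfrac12\ln(1+1/L),$$
where the last step uses $g_i^2/g_{i-1}^2=1/L$.

Sum over $i=k+2,k+4,\dots$ with $i\le N$. The left side telescopes to at most $F_{S_k}(1)$. Thus
$$e^{-2F_{S_k}(1)}\le(1+o(1))P_k,\qquad P_k:=\prod_{j\ge1,\ k+2j\le N}(1-q_{k+2j}).\tag{16}$$

**Step 4: summing over the cuts.** We have $I(X;Y)\le I(X;M_k)+I(X;Y|M_k)$ and $P_k\le1$. So (14)–(16) give, for every $k=1,\dots,N$,
$$e^{2I(X;Y)/n}\le(2+o(1))\,L^N\big(4d_k+18q_kP_k+o(1)\big).\tag{17}$$
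By (5), $\sum_kd_k\le1+o(1)$. Define $P_0$ and $P_{-1}$ by the formula in (16). Then $q_kP_k=P_k-P_{k-2}$, so $\sum_kq_kP_k\le2$. Summing (17) over $k$ gives
$$N\,e^{2I(X;Y)/n}\le(80+o(1))\,L^N .$$
By Fano's inequality and (13), $\bar C-C\ge\frac12\ln(N/80)-o(1)$. Letting $L\to\infty$ proves the wireless case.

### 7.2 The primitive model

Take $a_k=L^k$ and $C_k=\frac12\ln L$. Then (13) holds again. Fix a code, let $q_k=q(r_k)$ refer to its actual relay messages, and let $d_k=d(2a_k)$.

Lemma 5 and (10), with $\Omega=\{1,\dots,k\}$ and $t=2a_k$, give
$$e^{2I(X;V)/n}\le L^N\big(4d_k+18q_k+o(1)\big)\prod_{i>k}(1-q_i).$$
Sum over $k$, using (5) and $\sum_kq_k\prod_{i>k}(1-q_i)\le1$. This gives $Ne^{2I(X;V)/n}\le(22+o(1))L^N$, and the claim follows as before. ∎

## 8. What remains open

The numerical constants are not optimized. For the wireless model, this paper does not determine $C$ within an additive constant independent of $N$. Theorem 3 shows that any such result needs an upper bound stronger than the cut-set bound.
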